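# The homotopy type and the polygraphic homology of a strict ω-category are stably independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strict ω-category has a homotopy type, given by its Street nerve, and a polygraphic homology, defined by Métayer. A comparison morphism links the two. We prove that, stably, it is the only link. Invert the ω-functors that preserve both invariants, and then invert suspension: the result is the stabilized homotopy theory of triples formed by a space, a chain complex and an arbitrary comparison morphism. This holds for every fundamental group, with local coefficients. The proof uses two further results. One is a Dold–Thom theorem, which identifies polygraphic homology with the homotopy of a symmetric product. The other is a new source of discrepancy between the two homologies: a free 3-category on fifteen generators, with no non-trivial endomorphism, has the homotopy type of $S^5$ and the polygraphic homology of a point.

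## Introduction

In *Pursuing Stacks* [Gr], Grothendieck proposed to obtain the homology of a higher groupoid by linearizing its cells. For strict ω-categories, which we simply call ω-categories, Métayer's *polygraphic homology* [Mé] realizes an idea of this kind. One replaces $C$ by a free ω-category, or polygraph, and abelianizes it. This gives a chain complex $\Lambda(C)$ with one basis element for each generator. The ω-category $C$ also has a homotopy type $|C|$, that of its Street nerve, and there is a natural *comparison morphism*
$$\mathrm C_*|C|\longrightarrow\Lambda(C).$$

This morphism is a quasi-isomorphism for monoids, by Lafont and Métayer [LM], and for categories, by Guetta [Gu1]. Guetta and Maltsiniotis [GM] extended the definition and these results to local coefficients. In general it is not a quasi-isomorphism. The standard counterexample is the *bubble* $\mathbf B^2\mathbb N$, freely generated by one endomorphism of an identity 1-cell. It has the polygraphic homology of $S^2$ but, because of the Eckmann–Hilton argument, it is a $K(\mathbb Z,2)$ [Ar], [Gu2]. Guetta conjectured that bubbles are the only obstruction for free 2-categories [Gu2].

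There are accordingly two classes of weak equivalences: the class $\mathcal W_{\rm Thom}$ of *Thomason equivalences* and the class $\mathcal W_{\rm pol}$ of *polygraphic equivalences*. The first is well understood. Inverting it gives homotopy types [Ga], and a recent preprint constructs a model structure for it [OAI]. Using the bubble, Guetta and Maltsiniotis show that neither class contains the other [GM, 6.7]. This leaves two questions. Which comparison morphisms occur? And what remains of an ω-category when only $\mathcal W_{\rm Thom}\cap\mathcal W_{\rm pol}$ is inverted? Our main result, Theorem 4, answers both up to a fixed number of suspensions.

We begin by giving polygraphic homology a topological meaning (Theorem 3.2). Let $\operatorname{Sym}P$ denote the free commutative monoid on $P$ in the category of ω-categories.

**Theorem 1.** *If $P\to C$ is a polygraphic resolution, the homotopy groups of the group completion of $|\operatorname{Sym}P|$ are the polygraphic homology groups of $C$. If $C$ has one object and one 1-cell, then $\pi_n|C|\simeq \mathrm H^{\rm pol}_n(C)$ for $n\geq2$.*

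Next we show that the two homologies can differ in the absence of any bubble (Theorem 4.6 and Corollary 4.8). We call an ω-category *acyclic* if it has the polygraphic homology of a point.

**Theorem 2.**

(a) *There is an acyclic free 3-category on fifteen generators, finite and without non-trivial endomorphisms, whose homotopy type is $S^5$.*

(b) *The fourth suspension of any connected space is the homotopy type of an acyclic 2-category.*

(c) *Any sequence of homomorphisms of abelian groups $(A_n\to B_n)_{n\geq2}$, bijective for $n\leq4$ and surjective for $n=5$, is induced by the comparison morphism of a simply connected ω-category.*

The construction behind this theorem is functorial, and it allows us to vary one invariant while fixing the other. Let $\Sigma C$ be the ω-category with two objects and with $C$ as the hom between them.

**Theorem 3.** *For every ω-functor $f:A\to B$, the ω-functor $\Sigma^7f$ factors functorially as a Thomason equivalence followed by a polygraphic equivalence, up to a natural zigzag in $\mathcal W_{\rm Thom}\cap\mathcal W_{\rm pol}$.*

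Let $\mathcal J$ be the $(\infty,1)$-category obtained from simply connected ω-categories by inverting $\mathcal W_{\rm Thom}\cap\mathcal W_{\rm pol}$. Let $\mathcal P$ be the $(\infty,1)$-category of triples $(X,K,\varphi)$, where $X$ is a simply connected space, $K$ is a chain complex, and $\varphi:\mathrm C_*X\to K$ is any morphism that is bijective on $\mathrm H_n$ for $n\leq1$. The comparison morphism defines a functor $F:\mathcal J\to\mathcal P$.

**Theorem 4.** *There is a functor $\Psi:\mathcal P\to\mathcal J$ with $\Psi F\simeq\Sigma^7$ and $F\Psi\simeq\Sigma^7$. Hence $F$ becomes an equivalence once suspension is inverted. The same holds for ω-categories with any given fundamental group, with local coefficients and fibrewise suspension.*

Thus every triple is realized after seven suspensions. Likewise, two ω-categories with equivalent triples become equivalent in $\mathcal J$ after seven suspensions. We do not describe $\mathcal J$ itself, and we do not claim that seven is optimal.

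The mechanism of Theorem 2 is a failure of compatibility between the cartesian product and the folk model structure, a failure which Lack observed for 2-categories [La]. It is related in spirit to the hidden commutativities that Kock derives from strict interchange [Ko]. Pasting theorems such as Chanavat's [Ch] give conditions under which strict and weak cell attachments agree; Theorem 2(a) shows that finiteness and the absence of loops do not suffice. Theorem 1 is modelled on the theorem of Dold and Thom [DT]. Heine [He] has a Dold–Thom theorem for weak higher categories, concerning a different homology theory. The passage from Theorem 2 to Theorem 3 imitates the decomposition of a stable category by a smashing localization.

**Plan of the article.** Section 1 collects the results we use. Section 2 treats gluing and compares two suspensions. Section 3 proves the Dold–Thom theorem. Section 4 constructs the acyclic spheres. Section 5 proves the factorization theorem, and Section 6 deduces the classification.

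## 1. Recollections on the two invariants

**1.1.** We write $\omega\mathrm{Cat}$ for the cartesian closed category of small ω-categories, $*$ for its terminal object, and $C(x,y)$ for the hom ω-categories of $C$. We say *functor* for strict ω-functor. The cofibrations of the folk model structure [LMW] are generated by the inclusions $\partial D_n\to D_n$. A *resolution* is a trivial fibration whose source is a polygraph. We fix a functorial resolution $\rho C\to C$. A functor that is bijective on objects and a trivial fibration on each hom is a trivial fibration.

A functor is *1-full* if it is bijective on objects and surjective on 1-cells. Such a functor has the right lifting property against $\partial D_n\to D_n$ for $n\le 1$. The small object argument therefore gives the following.

- **(R1)** Every ω-category has a 1-full resolution.
- **(R2)** Every 1-full functor factors as an attachment of generators of dimension $\geq2$, followed by a trivial fibration.

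The *suspension* $\Sigma C$ has objects $0,1$, with $(\Sigma C)(0,1)=C$ and no other non-identity cells. The functor $\Sigma$ preserves polygraphs, cofibrations and trivial fibrations. For a monoid $M$ in $\omega\mathrm{Cat}$, we write $\mathbf BM$ for the corresponding ω-category with one object.

**1.2.** Let $N$ be the Street nerve and $c$ its left adjoint. Let $|C|$ be the homotopy type of $NC$. A *Thomason equivalence* is a functor inducing an equivalence on $|-|$. We call $C$ contractible, or simply connected, when $|C|$ is so. We use three known results.

- **(N1)** The space $|C|$ is naturally equivalent to the classifying space of the simplicial category $\mathcal NC$ obtained by applying $N$ to each hom. It is also naturally equivalent to the homotopy colimit of the cellular nerve $\theta\mapsto\operatorname{Hom}(\theta,C)$ over $\Theta^{\rm op}$. Thomason equivalences are stable under the dualities of $\omega\mathrm{Cat}$ [AM4].
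- **(N2)** Folk equivalences are Thomason equivalences [Gu2, 3.6.2]. Oplax transformations induce homotopies on nerves [AM2].
- **(N3)** For a poset $E$, the counit $cNE\to E$ is a Thomason equivalence [AM1]. Equivalently, the unit $NE\to NcNE$ is a weak equivalence.

By (N1), a functor that is bijective on objects and a Thomason equivalence on each hom is a Thomason equivalence. Also, $|\Sigma C|$ is naturally the unreduced suspension of $|C|$. Recall that the classifying space functor sends homotopy pushouts of simplicial categories, for Bergner's model structure [Bg], to homotopy pushouts of spaces.

For a simplicial set $X$, let $E(X)$ be the poset of pairs $(I,x)$, with $I\subset\mathbb N$ finite and non-empty and $x\in X_{|I|-1}$, ordered by taking faces. The last vertex map $NE(X)\to X$ is a natural weak equivalence. Put $QX=cNE(X)$. By (N3), $|QX|\simeq X$, and the natural functor $QNC\to C$ is a Thomason equivalence. This is the device used in [Ga].

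**1.3.** Abelian group objects of $\omega\mathrm{Cat}$ are equivalent to non-negatively graded chain complexes [Bo]. We write $\nu$ for the resulting functor from complexes to ω-categories, and $\lambda$ for its left adjoint. The functor $\lambda$ is left Quillen, and $\lambda cX$ is the normalized chain complex $\mathrm C_*X$ [Gu1], [GM]. Consequently $N\nu K$ is the simplicial abelian group associated with $K$.

Put $\Lambda(C)=\lambda\rho C$. Its homology is $\mathrm H^{\rm pol}_*(C)$. The comparison morphism is
$$\mathrm C_*N\rho C=\lambda cN\rho C\longrightarrow\lambda\rho C .$$
It is bijective on $\mathrm H_0$ and $\mathrm H_1$ [Gu2]. By (N3), it is a quasi-isomorphism for $C=QX$.

A *$\Lambda$-equivalence* is a functor inducing a quasi-isomorphism on $\Lambda$. A *joint equivalence* is a functor that is both a Thomason equivalence and a $\Lambda$-equivalence. The functor $\Sigma$ preserves both kinds of equivalences, since $\Sigma$ preserves resolutions.

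A *polygraphic equivalence* [GM, 4.9] is a functor inducing an equivalence of fundamental groupoids and isomorphisms on polygraphic homology with coefficients in every local system. On a simply connected ω-category every local system is constant. So between simply connected ω-categories, polygraphic equivalences and $\Lambda$-equivalences coincide.

**Lemma 1.4.** *Suppose that $ri=\mathrm{id}$, and that there is a lax or oplax transformation between $ir$ and the identity. Then $i$ and $r$ are joint equivalences. In particular, an ω-category with an object $t$ such that $C(x,t)=*$ for all $x$ is contractible and acyclic.*

*Proof.* The oplax case follows from (N2) and [GM, 3.27]. The lax case follows by duality. A strict natural transformation is in particular an oplax transformation, which gives the last assertion. ∎

## 2. Gluing and suspension

**2.1.** A *sieve* of $C$ is a full sub-ω-category that contains the source of every 1-cell whose target it contains.

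**Lemma 2.2.** *Let $C$ be the union of two sieves $B,B'$, with intersection $A$. Then $C=B\sqcup_AB'$ and $NC=NB\sqcup_{NA}NB'$. Both $|-|$ and $\Lambda$ send this square to a homotopy pushout.*

*Proof.* A cell lies in a sieve as soon as its 0-target does. So every cell and every composable pair lies in $B$ or in $B'$. The same holds for a simplex of $NC$, by looking at its last vertex. This proves everything except the assertion on $\Lambda$.

Let $P\to C$ be a resolution. The inverse images $P_A,P_B,P_{B'}$ are sieves of $P$, and they map to $A,B,B'$ by trivial fibrations. A sieve of a polygraph is freely generated by the generators it contains. Hence $P=P_B\sqcup_{P_A}P_{B'}$ is a pushout of cofibrations between polygraphs, and we conclude because $\lambda$ is left Quillen. ∎

**2.3.** The *cylinder* $\operatorname{Cyl}(f)$ of $f:A\to B$ contains $A$ and $B$ as disjoint full sub-ω-categories. For $a\in A$ and $b\in B$, the hom from $a$ to $b$ is $B(fa,b)$, and the hom from $b$ to $a$ is empty. Thus $A$ is a sieve. The projection $\operatorname{Cyl}(f)\to B$ is a joint equivalence by Lemma 1.4.

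For functors $f:A\to B$ and $f':A\to B'$, put
$$B\sqcup^h_AB'=\operatorname{Cyl}(f)\sqcup_A\operatorname{Cyl}(f').$$
By Lemma 2.2, this is a homotopy pushout for both $|-|$ and $\Lambda$. It is functorial, and it maps naturally to $B\sqcup_AB'$.

Let $A\star B$ be the ω-category obtained from $A\sqcup B$ by putting the hom $*$ from each object of $A$ to each object of $B$. This operation is associative. We obtain a second suspension,
$$\Sigma'C=*\sqcup^h_C*=C\star\partial D_1 ,$$
which preserves joint equivalences.

**2.4.** We shall use the following induction principle. Consider a class of finite posets that contains $\varnothing$ and all finite posets with a greatest element. Suppose that it contains the union of two sieves whenever it contains both of them and their intersection. Then it contains all finite posets.

Indeed, suppose $E$ is non-empty without a greatest element, and let $s$ be maximal. Then $E$ is the union of the two smaller sieves $E\smallsetminus\{s\}$ and $\{x\leq s\}$.

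**Proposition 2.5.** *The functors $\Sigma$ and $\Sigma'$ are connected by a zigzag of natural joint equivalences.*

*Proof.* Let $\operatorname{Cone}C$ be the quotient of the Gray cylinder $C\otimes D_1$ that collapses $C\otimes\{1\}$ to a point. Collapsing also $C=C\otimes\{0\}$ gives $\Sigma C$ [AM3]. The functor $D_1\otimes D_1\to D_1$ given by the maximum induces a lax transformation from the identity of $\operatorname{Cone}C$ to a constant functor. So $\operatorname{Cone}C$ is contractible and acyclic.

Put $\Sigma''C=\operatorname{Cone}C\sqcup^h_C*$. We have natural functors
$$\Sigma'C\longleftarrow\Sigma''C\xrightarrow{\ q_C\ }\Sigma C,$$
and the left one is a joint equivalence. If $C$ is a polygraph, then $C\to\operatorname{Cone}C$ is a cofibration [AL], so $q_C$ is a $\Lambda$-equivalence.

We claim that $q_C$ is a Thomason equivalence for every $C$. Both $|\Sigma''C|$ and $|\Sigma C|$ are naturally the suspension of $|C|$. Therefore the class of $C$ for which the claim holds is invariant under Thomason equivalences. It is also closed under filtered unions, and under unions of two sieves as in 2.4. It contains the contractible ω-categories, and it contains $\varnothing$ because $q_\varnothing$ is an isomorphism. So it contains all posets. It contains every $C$ because of the Thomason equivalences $C\leftarrow QNC\to E(NC)$.

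The required zigzag is $\Sigma'C\leftarrow\Sigma'\rho C\leftarrow\Sigma''\rho C\to\Sigma\rho C\to\Sigma C$. ∎

## 3. A Dold–Thom theorem for polygraphic homology

We write $A^{\rm gp}$ for the group completion of a commutative monoid $A$.

**Lemma 3.1.** *Let $p:A\to C$ and $p':A'\to C$ be homomorphisms of commutative monoids admitting sections. Then $(A\times_CA')^{\rm gp}\to A^{\rm gp}\times_{C^{\rm gp}}A'^{\rm gp}$ is bijective.*

*Proof.* Let $s,s'$ be the sections. The homomorphisms $a\mapsto(a,s'pa)$ and $a'\mapsto(sp'a',a')$ agree on $C$. They therefore induce a map from the pushout of abelian groups $A^{\rm gp}\oplus_{C^{\rm gp}}A'^{\rm gp}$ to $(A\times_CA')^{\rm gp}$. This map is surjective since, for $pa=p'a'=z$,
$$(a,a')+(sz,s'z)=(a,s'z)+(sz,a').$$
Its composite with the map of the statement is bijective, because both ends are $C^{\rm gp}\oplus\ker p^{\rm gp}\oplus\ker p'^{\rm gp}$. ∎

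Let $M$ be a commutative monoid in $\omega\mathrm{Cat}$. Every object $\theta$ of $\Theta$ is an iterated pushout of discs along inclusions that have retractions. By the lemma, the presheaf $\theta\mapsto\operatorname{Hom}(\theta,M)^{\rm gp}$ satisfies the Segal condition. By Berger's nerve theorem [Be], it is the cellular nerve of an abelian group object $M^{\rm gp}$. The morphism $M\to M^{\rm gp}$ is universal among monoid morphisms to abelian group objects.

If $K$ is a complex with a given isomorphism $\mathrm H_0(K)\simeq\mathbb Z$, we write $\nu_1K$ for the connected component of $\nu K$ corresponding to $1$.

**Theorem 3.2.**

(a) *For every commutative monoid $M$ in $\omega\mathrm{Cat}$, the functor $\mathbf BM\to\mathbf BM^{\rm gp}$ is a Thomason equivalence.*

(b) *If $P\to C$ is a resolution, then $\pi_n\,\Omega|\mathbf B\operatorname{Sym}P|\simeq\mathrm H^{\rm pol}_n(C)$ for $n\geq0$.*

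(c) *If $C$ has one object and one 1-cell, the unit $C\to\nu_1\lambda C$ is a Thomason equivalence, and $\pi_n|C|\simeq\mathrm H_n^{\rm pol}(C)$ for $n\geq2$.*

*Proof.* (a) By (N1), and after interchanging two homotopy colimits,
$$|\mathbf BM|\simeq\operatorname*{hocolim}_{[p]\in\Delta^{\rm op}}|M^p|\simeq\operatorname*{hocolim}_{\theta\in\Theta^{\rm op}}|\mathbf B\operatorname{Hom}(\theta,M)| ,$$
naturally in $M$. For a discrete commutative monoid $A$, the functor $\mathbf BA\to\mathbf BA^{\rm gp}$ is a weak equivalence. This is classical: its comma category is filtered, so Quillen's Theorem A applies. Take $A=\operatorname{Hom}(\theta,M)$.

(b) By the universal properties, $(\operatorname{Sym}P)^{\rm gp}=\nu\lambda P$. Apply (a), and recall that $\pi_n|\nu K|=\mathrm H_n(K)$.

(c) We have $C=\mathbf B^2M$, where $M$ is commutative by the Eckmann–Hilton argument. By the universal properties, the unit is $\mathbf B^2M\to\mathbf B^2M^{\rm gp}$. On the unique hom, this is the Thomason equivalence of (a). For the last assertion, use (R2) to choose a resolution $P\to C$ with one object and one 1-cell. Then $|C|\simeq|P|\simeq|\nu_1\lambda P|$. ∎

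**Corollary 3.3.**

(a) *If $\mathrm H_0(K)\simeq\mathbb Z$ and $\mathrm H_1(K)=0$, the counit induces a quasi-isomorphism $\Lambda(\nu_1K)\to K$.*

(b) *For a simply connected polygraph $P$, the unit $P\to\nu_1\lambda P$ is a polygraphic equivalence.*

*Proof.* (a) The complex $K$ has a quasi-isomorphic subcomplex that is $\mathbb Z$ in degree 0 and zero in degree 1. A quasi-isomorphism induces a weak equivalence of strict ω-groupoids on $\nu_1$, hence a folk equivalence [AMé]. So we may assume that $\nu_1K$ has one object and one 1-cell.

Choose a resolution $P\to\nu_1K$ with the same property. It factors as $P\to\nu_1\lambda P\to\nu_1K$. The composite is a Thomason equivalence by (N2), and the first functor is one by Theorem 3.2(c). Hence so is the second. Taking homotopy groups shows that $\lambda P\to K$ is a quasi-isomorphism.

(b) The composite $\Lambda(P)\to\Lambda(\nu_1\lambda P)\to\lambda P$ is a quasi-isomorphism by the triangle identity. Apply (a). ∎

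## 4. Spheres without polygraphic homology

**4.1.** Let $u:S\to A$ and $v:S'\to A'$ be functors. Put
$$I(u,v)=(A\times S')\sqcup_{S\times S'}(S\times A').$$
Given a functor $I(u,v)\to E$, we define an ω-category $[u,v;E]$ with objects $0,1,2,3$. The hom from $i$ to $j$ is empty for $i>j$, and is $*$ for $i=j$. The other homs are:

| $(0,1)$ | $(1,2)$ | $(2,3)$ | $(0,2)$ | $(1,3)$ | $(0,3)$ |
|---|---|---|---|---|---|
| $S$ | $*$ | $S'$ | $A$ | $A'$ | $E$ |

Composition is given by $u$, by $v$, and by the functors $A\times S'\to E\leftarrow S\times A'$. We write $m$ for the 1-cell $1\to2$. We shall compare the two ω-categories
$$Y(u,v)=[u,v;I(u,v)]\qquad\text{and}\qquad V(u,v)=[u,v;A\times A'] .$$

Let $Y_{012}$ and $Y_{123}$ be the full sub-ω-categories of $Y(u,v)$ on the indicated objects. The universal property of $I(u,v)$ gives
$$Y(u,v)=Y_{012}\sqcup_{D_1}Y_{123},\tag{1}$$
the pushout being taken along $m$. Moreover, $Y_{012}$ is obtained from $D_1$ in two steps. First attach $\Sigma S$ along the source of $m$. Then push out along $\Sigma u$, glued at the hom $(0,2)$. The same description holds, symmetrically, for $Y_{123}$.

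The ω-category $Y_{012}$ retracts onto its full sub-ω-category $\Sigma A$ on $\{0,2\}$, by sending $1$ to $2$. The 1-cell $m$ gives a natural transformation from the identity to this retraction. So $Y_{012}$ is jointly equivalent to $\Sigma A$ by Lemma 1.4. Symmetrically, $Y_{123}$ is jointly equivalent to $\Sigma A'$.

The next lemma is the source of the discrepancy between the two homologies.

**Lemma 4.2.** *Suppose that $u$ is an attachment of generators of dimension $\geq2$, and that $v$ is 1-full. Then $I(u,v)\to A\times A'$ is an isomorphism. In other words, $Y(u,v)=V(u,v)$.*

*Proof.* We use the cartesian internal hom. It suffices to show that, for every ω-category $C$, the restriction
$$\underline{\operatorname{Hom}}(A',C)\to\underline{\operatorname{Hom}}(S',C)$$
has the unique right lifting property against $\partial D_n\to D_n$ for $n\geq2$.

An $n$-cell of $\underline{\operatorname{Hom}}(A',C)$, with 0-source $F$ and 0-target $G$, is a family of $n$-cells $\theta_a$ of $C$ indexed by the objects of $A'$. This family must satisfy
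$$G(x)*_0\theta_a=\theta_b*_0F(x)\tag{2}$$
for every cell $x$ with 0-source $a$ and 0-target $b$, and so must its iterated sources and targets.

Consider a lifting problem. Since $v$ is 1-full, the family $\theta$ is prescribed, and (2) holds whenever $x$ is a 1-cell. Since $n\geq2$, the 1-target $\tau$ of $\theta$ is part of the given boundary. So $\tau$ satisfies (2) for all $x$.

Now let $x$ have dimension $\geq2$ and 1-source $y$. By interchange,
$$\begin{aligned}G(x)*_0\theta_a&=\bigl(G(x)*_0\tau_a\bigr)*_1\bigl(G(y)*_0\theta_a\bigr)\\&=\bigl(\tau_b*_0F(x)\bigr)*_1\bigl(\theta_b*_0F(y)\bigr)=\theta_b*_0F(x).\end{aligned}$$
So $\theta$ is the unique lift. ∎

**Lemma 4.3.**

(a) *If $u,v$ are cofibrations between polygraphs and $A,A'$ are acyclic, then $Y(u,v)$ is acyclic.*

(b) *If $u,v$ are inclusions of sieves and $A,A'$ are acyclic (resp. contractible), then $Y(u,v)$ is acyclic (resp. contractible).*

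*Proof.* (a) By 4.1, the two functors out of $D_1$ in (1) are cofibrations. So $\Lambda$ sends (1) to a homotopy pushout. Its three terms $D_1$, $Y_{012}$ and $Y_{123}$ are acyclic.

(b) Here $I(u,v)$ is the union of the two sieves $A\times S'$ and $S\times A'$ of $A\times A'$.

Suppose $A,A'$ are acyclic. Choose resolutions of $A$ and $A'$, and let $j,j'$ be the inclusions of the inverse images of $S,S'$. As in the proof of Lemma 2.2, these are cofibrations between polygraphs. Moreover, $I(j,j')$ is the inverse image of $I(u,v)$ under the product of the two resolutions. Hence $Y(j,j')\to Y(u,v)$ is a trivial fibration, and (a) applies.

Suppose $A,A'$ are contractible. The nerve preserves products and unions of sieves, so $\mathcal N$ preserves the pushout (1). It also preserves the description of $Y_{012}$ and $Y_{123}$ given in 4.1. Therefore $\mathcal N$ sends (1) to a pushout of simplicial categories along cofibrations. The three terms have contractible classifying spaces. ∎

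**Proposition 4.4.** *If $u,v$ are 1-full and $A,A'$ are acyclic, then $V(u,v)$ is acyclic.*

*Proof.* By (R1), choose a 1-full resolution $P\to S$. By (R2), factor $P\to A$ as an attachment $j$ of generators of dimension $\geq2$, followed by a trivial fibration. Construct $j'$ from $v$ in the same way.

The functor $V(j,j')\to V(u,v)$ is bijective on objects and a trivial fibration on each hom. By Lemma 4.2, $V(j,j')=Y(j,j')$. This is acyclic by Lemma 4.3(a). ∎

We now compute the homotopy type of $V(u,v)$. Let $\bar u:S\to\operatorname{Cyl}(u)$ and $\bar v:S'\to\operatorname{Cyl}(v)$ be the inclusions of sieves, and put
$$H=I(\bar u,\bar v)=(A\times S')\sqcup^h_{S\times S'}(S\times A').$$
The functor $\Sigma H\to Y(\bar u,\bar v)$ given by the hom $(0,3)$, and the projection $H\to A\times A'$, allow us to form
$$Z(u,v)=Y(\bar u,\bar v)\sqcup^h_{\Sigma H}\Sigma(A\times A').$$
There are natural functors
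$$\Sigma'\Sigma H\longleftarrow Z(u,v)\longrightarrow V(u,v).\tag{3}$$
The left one collapses $Y(\bar u,\bar v)$ and $\Sigma(A\times A')$ to points. The right one is induced by the projections of the cylinders.

**Proposition 4.5.** *If $A,A'$ are contractible, both functors in (3) are Thomason equivalences. Hence $|V(u,v)|$ is the double suspension of the join of $|S|$ and $|S'|$. If moreover $A$, $A'$ and $A\times A'$ are acyclic, the left functor is a joint equivalence.*

*Proof.* The assertions on the left functor follow from Lemma 4.3(b).

For the right one, factor $NH\to N(A\times A')$ as a monomorphism $NH\to X$ followed by a weak equivalence. Push out $\mathcal NY(\bar u,\bar v)$ along the suspension of this monomorphism, which is a cofibration of simplicial categories. This replaces the hom $(0,3)$ by $X$ and changes nothing else, because $0$ receives no cells from other objects and $3$ emits none. The result maps to $\mathcal NV(u,v)$ by a functor that is bijective on objects and a weak equivalence on each hom. Passing to classifying spaces shows that $Z(u,v)\to V(u,v)$ is a Thomason equivalence.

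Finally, $|H|$ is the homotopy pushout of $|S'|\leftarrow|S|\times|S'|\to|S|$, which is the join. ∎

**Theorem 4.6.**

(a) *Let $P$ be the 3-category freely generated by the objects $0,1,2,3$ and the cells*
$$f,g:0\to1,\qquad m:1\to2,\qquad f',g':2\to3,$$
$$a,b:f\Rightarrow g,\qquad a',b':f'\Rightarrow g',$$
$$\alpha:m*_0a\Rrightarrow m*_0b,\qquad\beta:a'*_0m\Rrightarrow b'*_0m .$$
*Then $P$ is finite and acyclic, it has no non-trivial endomorphism in any dimension, and $|P|\simeq S^5$.*

(b) *For every connected space $X$, there is an acyclic 2-category with homotopy type $\Sigma^4X$.*

*Proof.* (a) We have $P=Y(i,i)$, where $i:\partial D_2\to D_2$ is the inclusion. By Lemma 4.2, $P=V(i,i)$. Its homs are $*$, $\partial D_2$, $D_2$ and $D_2\times D_2$, so it is finite and has no non-trivial endomorphism. It is acyclic by Proposition 4.4. By Proposition 4.5, $|P|$ is the double suspension of the join of two circles.

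(b) By McDuff's theorem [McD], $X\simeq|\mathbf BG|$ for some discrete monoid $G$. The functors $u:\mathbf BG\to*$ and $v:\mathbf B\mathbb N\to*$ are 1-full. Apply Propositions 4.4 and 4.5 to the 2-category $V(u,v)$. ∎

Informally, the cells $\alpha$ and $\beta$ overlap along $m$. The interchange law shows in two different ways that they commute. Strictness identifies the two ways, and this identification is the 5-cell of the sphere.

**Corollary 4.7.** *Let $X'$ be a connected space and $\Sigma^4X'\to X$ a map of spaces. There is an ω-category $C$ with $|C|\simeq X$ whose comparison morphism is the canonical map from $\mathrm C_*X$ to the cone of $\widetilde{\mathrm C}_*(\Sigma^4X')\to\mathrm C_*X$.*

*Proof.* Let $V$ be acyclic with $|V|\simeq\Sigma^4X'$. Represent the given map by a simplicial map $NV\to X$, with $X$ a Kan complex. Put $C=V\sqcup^h_{QNV}QX$.

Since $QNV\to V$ is a Thomason equivalence, so is $QX\to C$. The complex $\Lambda(C)$ is the homotopy pushout of $\mathbb Z\leftarrow\mathrm C_*(\Sigma^4X')\to\mathrm C_*X$. We conclude by the naturality of the comparison morphism. ∎

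**Corollary 4.8.** *Let $(\varphi_n:A_n\to B_n)_{n\geq2}$ be homomorphisms of abelian groups, bijective for $n\leq4$ and surjective for $n=5$. They are the comparison homomorphisms $\mathrm H_n|C|\to\mathrm H^{\rm pol}_n(C)$ of a simply connected ω-category $C$.*

*Proof.* Let $X$ be the wedge of the Moore spaces $M(A_n,n)$. Let $L$ be the homotopy fibre of $\widetilde{\mathrm C}_*X\simeq\bigoplus A_n[n]\to\bigoplus B_n[n]$. Its homology vanishes in degrees $\leq4$. So $L$ is the reduced chain complex of a wedge of Moore spaces of the form $\Sigma^4X'$, with $X'$ connected.

The Hurewicz homomorphisms of $X$ are split surjective. By the universal coefficient sequences for maps out of a Moore space, the morphism $L\to\widetilde{\mathrm C}_*X$ is therefore induced by a map $\Sigma^4X'\to X$. Apply Corollary 4.7. ∎

## 5. The factorization theorem

**Proposition 5.1.** *There are endofunctors $Z,V$ of $\omega\mathrm{Cat}$ and a natural Thomason equivalence $Z(C)\to V(C)$ with the following properties.*

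(a) *$V(C)$ is acyclic for every $C$.*

(b) *$Z$ is connected to $\Sigma^6$ by a zigzag of natural joint equivalences.*

*Proof.* Put $S=\Sigma^2C$. The functor $u:S\to\Sigma^2(*)=D_2$ and the functor $v:\mathbf B\mathbb N\to*$ are 1-full. So $V(C)=V(u,v)$ is acyclic by Proposition 4.4.

Let $\Gamma=\partial D_1\star\partial D_1$, a poset with four elements and the homotopy type of a circle. Sending one of its four non-identity arrows to the generator, and the others to the identity, defines a Thomason equivalence $\Gamma\to\mathbf B\mathbb N$. Let $w$ be the functor $\Gamma\to*$, and put $Z(C)=Z(u,w)$. Consider
$$Z(C)\to V(u,w)\to V(u,v)=V(C).$$
The first functor is a Thomason equivalence by Proposition 4.5. The second is one because it is so on each hom.

It remains to prove (b). For a finite poset $E$, put
$$H(E)=(D_2\times E)\sqcup^h_{S\times E}S .$$
Proposition 4.5 gives a natural joint equivalence $Z(C)\to\Sigma'\Sigma H(\Gamma)$.

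There is a natural functor $H(E)\to S\star E$, which is the identity on $S$, the first projection on $S\times E$, and the second projection on $D_2\times E$. We show by 2.4 that it is a joint equivalence.

- It is an isomorphism for $E=\varnothing$.
- Suppose $E$ has a greatest element. By Lemma 1.4, the projections $S\times E\to S$ and $D_2\times E\to D_2$ are joint equivalences. So $H(E)$ is contractible and acyclic. So is $S\star E$, by the same lemma.
- By Lemma 2.2, both sides send a union of two sieves of $E$ to a homotopy pushout, for both invariants.

Since $S\star\Gamma=\Sigma'\Sigma'S$, we obtain natural joint equivalences
$$Z(C)\to\Sigma'\Sigma H(\Gamma)\to\Sigma'\Sigma\Sigma'\Sigma'\Sigma^2C .$$
Proposition 2.5 completes the proof. ∎

**5.2.** For a functor $f:A\to B$, put
$$R(f)=V(B)\sqcup^h_{V(A)}*\qquad\text{and}\qquad T(f)=*\sqcup^h_{Z(B)}R(f),$$
where $Z(B)$ maps to $R(f)$ through $V(B)$. This defines a functor $T$ on the category of arrows of $\omega\mathrm{Cat}$.

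We call a morphism of arrows a *mixed equivalence* if it is a Thomason equivalence on sources and a $\Lambda$-equivalence on targets.

**Theorem 5.3.** *The ω-category $T(f)$ is simply connected, and the following hold.*

(a) *A morphism of arrows that is a Thomason equivalence on sources is sent by $T$ to a Thomason equivalence.*

(b) *A morphism of arrows that is a $\Lambda$-equivalence on targets is sent by $T$ to a polygraphic equivalence.*

(c) *$T(\mathrm{id}_C)$ is connected to $\Sigma^7C$ by a natural zigzag in $\mathcal W_{\rm Thom}\cap\mathcal W_{\rm pol}$.*

*In particular, $T(\mathrm{id}_A)\to T(f)\to T(\mathrm{id}_B)$ is a Thomason equivalence followed by a polygraphic equivalence, and its composite is naturally equivalent to $\Sigma^7f$.*

*Proof.* The space $|T(f)|$ is the homotopy colimit of the diagram
$$*\longleftarrow|Z(B)|\xrightarrow{\ \sim\ }|V(B)|\longleftarrow|V(A)|\longrightarrow* .$$
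The homotopy pushout of the first three terms is contractible. So $|T(f)|\simeq\Sigma|V(A)|\simeq\Sigma^7|A|$, naturally in $f$. This proves (a) and the simple connectivity.

The ω-category $R(f)$ is acyclic, because $V(A)$ and $V(B)$ are. Collapsing it to a point therefore gives a natural $\Lambda$-equivalence
$$T(f)\longrightarrow\Sigma'Z(B).\tag{4}$$
The functor $\Sigma'Z$ preserves $\Lambda$-equivalences, by Proposition 5.1(b). Together with the simple connectivity, this proves (b).

If $f$ is an identity, then $R(f)$ is also contractible, so (4) is a joint equivalence. Propositions 5.1 and 2.5 connect $\Sigma'Z(C)$ to $\Sigma^7C$ by natural joint equivalences. Every term of this zigzag is simply connected, which proves (c). ∎

## 6. Classification up to suspension

**6.1.** Let $\mathcal T$ be the category of triples $(X,K,\varphi)$, where $X$ is a simply connected simplicial set, $K$ is a non-negatively graded complex, and $\varphi:\mathrm C_*X\to K$ is bijective on $\mathrm H_0$ and $\mathrm H_1$. Weak equivalences are defined componentwise.

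The comma category of the left Quillen functor $\mathrm C_*$ presents the corresponding comma $(\infty,1)$-category (see for instance [Ha]). So the localization of $\mathcal T$ is the $(\infty,1)$-category $\mathcal P$ of the introduction. Pushouts in $\mathcal P$ are computed componentwise. The triple $(*,\mathbb Z,\mathrm{id})$ is terminal, and we write $\Sigma t=*\sqcup_t*$ for the suspension of a triple $t$.

Let $\mathcal A$ be the category of functors between simply connected ω-categories, with commutative squares as morphisms. Let $\mathcal M$ be its localization at the mixed equivalences. Define $\bar F:\mathcal A\to\mathcal T$ by
$$\bar F(A\to B)=\bigl(N\rho A,\ \lambda\rho B,\ \ \lambda cN\rho A\to\lambda\rho A\to\lambda\rho B\bigr).$$
Define $\Phi:\mathcal T\to\mathcal A$ by
$$\Phi(X,K,\varphi)=(QX\to\nu_1K),$$
the functor adjoint to $\lambda QX=\mathrm C_*NE(X)\to\mathrm C_*X\to K$.

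**Proposition 6.2.** *The functors $\bar F$ and $\Phi$ induce inverse equivalences $\mathcal M\simeq\mathcal P$. Moreover, $\bar F\Sigma\simeq\Sigma\bar F$.*

*Proof.* The functor $\bar F$ sends mixed equivalences to weak equivalences by definition. The functor $\Phi$ sends weak equivalences to mixed equivalences, by 1.2 and Corollary 3.3(a).

For $t=(X,K,\varphi)$, there are natural morphisms of triples
$$\bar F\Phi(t)=(N\rho QX,\lambda\rho\nu_1K)\to(NQX,K)\leftarrow(NE(X),K)\to(X,K).$$
The structure map of the second triple is $\lambda cNQX\to\lambda QX\to K$. The middle arrow is the unit of $c\dashv N$, and it is a morphism of triples by the triangle identity. All three arrows are weak equivalences, by (N2), (N3) and Corollary 3.3(a).

For $f:A\to B$, there are natural morphisms of arrows
$$\Phi\bar F(f)=(QN\rho A\to\nu_1\lambda\rho B)\longleftarrow(QN\rho A\to\rho B)\longrightarrow(A\to B).$$
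They are mixed equivalences, by Corollary 3.3(b) and 1.2. This proves the first assertion.

By 2.3, $\bar F$ sends the square defining $\Sigma'f$ to a pushout in $\mathcal P$ with two terminal corners. So $\bar F\Sigma'\simeq\Sigma\bar F$, and Proposition 2.5 gives the second assertion. ∎

Let $\iota:\mathcal J\to\mathcal M$ be induced by $C\mapsto\mathrm{id}_C$. The functor $F$ of the introduction is $\bar F\iota$. By Theorem 5.3, $T$ induces a functor $\mathcal M\to\mathcal J$. Put $\Psi=T\Phi$.

**Theorem 6.3.** *We have $\Psi F\simeq\Sigma^7$ and $F\Psi\simeq\Sigma^7$. Consequently, $F$ induces an equivalence*
$$\operatorname{colim}\bigl(\mathcal J\xrightarrow{\Sigma}\mathcal J\xrightarrow{\Sigma}\cdots\bigr)\ \simeq\ \operatorname{colim}\bigl(\mathcal P\xrightarrow{\Sigma}\mathcal P\xrightarrow{\Sigma}\cdots\bigr).$$

*Proof.* Theorem 5.3(c) says that $T\iota\simeq\Sigma^7$. Hence $\Psi F=T\Phi\bar F\iota\simeq\Sigma^7$ by Proposition 6.2.

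For $f:A\to B$, consider the natural morphisms of arrows
$$\mathrm{id}_{T(f)}\longleftarrow\bigl(T(\mathrm{id}_A)\to T(f)\bigr)\longrightarrow\bigl(T(\mathrm{id}_A)\to T(\mathrm{id}_B)\bigr).$$
They are mixed equivalences by Theorem 5.3(a) and (b). By (c), the last arrow is naturally equivalent to $\Sigma^7f$. Thus $\iota T\simeq\Sigma^7$ on $\mathcal M$, and
$$F\Psi=\bar F\iota T\Phi\simeq\bar F\Sigma^7\Phi\simeq\Sigma^7\bar F\Phi\simeq\Sigma^7 .$$

Finally, both colimits in the statement are the colimit of the sequence $\mathcal J\xrightarrow{F}\mathcal P\xrightarrow{\Psi}\mathcal J\xrightarrow{F}\cdots$, by cofinality. ∎

**6.4.** We end with local systems. Fix a group $\pi$, and let $\mathbf E\pi\to\mathbf B\pi$ be the universal covering of groupoids. Consider the ω-categories $C$ equipped with a functor $C\to\mathbf B\pi$ that induces an equivalence of fundamental groupoids. Let $\mathcal J_\pi$ be the localization of their category at $\mathcal W_{\rm Thom}\cap\mathcal W_{\rm pol}$.

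The universal cover $\widetilde C=C\times_{\mathbf B\pi}\mathbf E\pi$ is a simply connected ω-category with an action of $\pi$. Conversely, such an ω-category $D$ gives $D_\pi=(D\times\mathbf E\pi)/\pi$, which lies over $\mathbf B\pi$. Define the fibrewise suspension and the equivariant triple of $C$ by
$$\Sigma_\pi C=(\Sigma\widetilde C)_\pi,\qquad F_\pi(C)=F(\widetilde C)\in\operatorname{Fun}(\mathbf B\pi,\mathcal P).$$

**Theorem 6.5.** *There is a functor $\Psi_\pi:\operatorname{Fun}(\mathbf B\pi,\mathcal P)\to\mathcal J_\pi$ with $\Psi_\pi F_\pi\simeq\Sigma_\pi^7$ and $F_\pi\Psi_\pi\simeq\Sigma^7$. Hence $F_\pi$ becomes an equivalence once suspension is inverted.*

*Proof.* The simplicial set $N\widetilde C$ is the universal cover of $NC$. So a functor over $\mathbf B\pi$ is a Thomason equivalence if and only if its universal cover is one.

Let $P\to C$ be a resolution. Then $\widetilde P\to\widetilde C$ is a trivial fibration. Moreover, $\widetilde P$ is a polygraph whose generators are the lifts of those of $P$, since $\mathbf E\pi\to\mathbf B\pi$ is a discrete Conduché functor [Gu1]. Thus $\lambda\widetilde P$ is a complex of free $\mathbb Z\pi$-modules. The polygraphic complex of $C$ with coefficients in a local system $L$ is $\lambda\widetilde P\otimes_{\mathbb Z\pi}L$, by [GM, 3.2 and Appendix B]. So a functor over $\mathbf B\pi$ is a polygraphic equivalence if and only if its universal cover is a $\Lambda$-equivalence.

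The natural functors $C\to(\widetilde C)_\pi$ and $\widetilde{D_\pi}=D\times\mathbf E\pi\to D$ are folk equivalences. Hence $\mathcal J_\pi$ is equivalent to the localization, at the underlying joint equivalences, of the category of simply connected ω-categories with an action of $\pi$. Likewise, $\operatorname{Fun}(\mathbf B\pi,\mathcal P)$ is the localization of the category of $\pi$-objects of $\mathcal T$, by the usual rectification of diagrams in a combinatorial model category.

All the functors and zigzags used in Theorem 6.3 are strictly natural, so they apply to $\pi$-objects. We take $\Psi_\pi(t)=(T\Phi(t))_\pi$, and the proof of Theorem 6.3 goes through unchanged. ∎
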